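\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\title[Almost disjointness, bounding, and splitting]{Comparing the almost disjointness numbers with the bounding and splitting numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\spr}{\mathfrak{s}(\mathfrak{pr})}
\newcommand{\mad}{\mathfrak{a}}
\newcommand{\ac}{\mathfrak{a}_{closed}}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\newcommand{\nonN}{\mathrm{non}(\mathcal{N})}
\newcommand{\BS}{\omega^{\omega}}
\newcommand{\cube}{[\omega]^{\omega}}
\newcommand{\restrict}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

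\begin{abstract}
We show that if $\bb=\s=\aleph_1$, then some Van Douwen MAD family is the union of $\aleph_1$ compact sets. Raghavan and Shelah had proved this from $\dd=\aleph_1$. We also show that $\bb=\spr=\aleph_1$ implies $\mad=\aleph_1$, where $\spr$ is the splitting number for partitions into infinitely many pieces. This strengthens the recent theorem of Pelayo-G\'omez that $\dd=\aleph_1$ implies $\mad=\aleph_1$. Moreover, $\spr=\aleph_1$ alone implies $\ac=\aleph_1$, and a Van Douwen MAD family of size $\aleph_1$ exists if and only if $\nonM=\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two sets are \emph{almost disjoint}, or \emph{a.d.}, when their intersection is finite. An infinite family of pairwise a.d.\ members of $\cube$ is \emph{MAD} if each infinite subset of $\omega$ has infinite intersection with one of its members. The least size of a MAD family is $\mad$. Following Brendle and Khomskii~\cite{BK}, $\ac$ is the least number of closed subsets of $\cube$ whose union is MAD. It is uncountable, because no MAD family is analytic~\cite{Ma}.

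We identify functions with their graphs. An \emph{infinite partial function} is a map from an infinite subset of $\omega$ into $\omega$. A family of pairwise a.d.\ members of $\BS$ is a \emph{Van Douwen MAD family} if each infinite partial function has infinite intersection with one of its members. Adding the columns $\{m\}\times\omega$ to such a family gives a MAD family on $\omega\times\omega$. Van Douwen MAD families exist in ZFC~\cite{Ra10}.

As usual, $\bb$, $\dd$ and $\s$ are the bounding, dominating and splitting numbers, and $\nonM$ and $\nonN$ are the least sizes of a nonmeager set and of a nonnull set; see~\cite{Bl}. Both $\bb$ and $\s$ are at most $\min\{\dd,\nonM\}$. Raghavan and Shelah~\cite{RS} proved that if $\dd=\aleph_1$, then there is a Van Douwen MAD family that is the union of $\aleph_1$ compact sets, and hence $\ac=\aleph_1$. Their theorem has since been improved in two directions. Brendle and Raghavan~\cite{BR} obtained $\ac=\aleph_1$ from a club-splitting sequence of partitions of length $\omega_1$. Pelayo-G\'omez~\cite{PG} recently solved Roitman's problem by proving that $\dd=\aleph_1$ implies $\mad=\aleph_1$. We go further in both directions. The first result keeps the full conclusion of~\cite{RS}.

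\begin{Theorem}\label{thm:compact}
Assume $\bb=\s=\aleph_1$. Then some Van Douwen MAD family is the union of $\aleph_1$ compact subsets of $\BS$. In particular, $\ac=\aleph_1$.
\end{Theorem}

The assumption $\bb=\aleph_1$ is necessary for the first assertion, and the assumption on $\s$ cannot be omitted; see Section~\ref{sec:quest}. The other results involve a variant of $\s$ studied by Raghavan~\cite{Ra17}.

\begin{Def}\label{def:spr}
A function $\pi$ from $\omega$ to a countably infinite set $D$ \emph{splits} $X\in\cube$ if $X\cap\pi^{-1}\{d\}$ is infinite for every $d\in D$. The cardinal $\spr$ is the least size of a family of functions from $\omega$ to $D$ such that each $X\in\cube$ is split by one of them. It does not depend on $D$.
\end{Def}

We have
\[
\s\leq\spr\leq\min\{\dd,\nonM,\nonN\}.
\]
Indeed, the functions in $\BS$ that split a given $X$ form a comeager set. This set is also conull for the infinite power of any fully supported probability measure on $\omega$. For the bound by $\dd$, take $\dd$ interval partitions such that each infinite set meets all but finitely many intervals of one of them. Give the $n$th interval the value $v(n)$, where $v$ takes each value infinitely often.

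\begin{Theorem}\label{thm:a}
Assume $\bb=\spr=\aleph_1$. Then $\mad=\aleph_1$. In particular, $\mad=\aleph_1$ follows from each of
\[
\dd=\aleph_1,\qquad \nonM=\aleph_1,\qquad \bb=\nonN=\aleph_1.
\]
\end{Theorem}

\begin{Theorem}\label{thm:vd}
There is a Van Douwen MAD family of size $\aleph_1$ if and only if $\nonM=\aleph_1$.
\end{Theorem}

\begin{Theorem}\label{thm:closed}
If $\spr=\aleph_1$, then $\ac=\aleph_1$.
\end{Theorem}

The hypothesis used in~\cite{BR} is that there are functions $\pi_\alpha\in\BS$, for $\alpha<\omega_1$, such that each infinite set is split by $\pi_\alpha$ for club many $\alpha$. Theorem~\ref{thm:closed} replaces ``club many'' with ``some''.

Brendle and Raghavan~\cite{BR} asked whether $\bb=\s=\aleph_1$ implies $\mad=\aleph_1$, and Brendle and Khomskii~\cite{BK} asked whether $\s=\aleph_1$ implies $\ac=\aleph_1$. Theorems~\ref{thm:a} and~\ref{thm:closed} answer both questions with $\spr$ in place of $\s$. Theorem~\ref{thm:compact} answers the second, as asked, when $\bb=\aleph_1$. We do not settle either question in full.

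Several ideas are borrowed. In Section~\ref{sec:compact}, a member of a closed family carries a certificate of its almost disjointness from the earlier families, as in~\cite{RS} and~\cite{BR}. In Section~\ref{sec:small}, the earlier members of the family are divided into an initial segment, handled by a bounding argument, and a remainder, which was built so as to leave room. This division comes from~\cite{PG}, although the way room is left here is different. Lemma~\ref{lem:osc} is an oscillation argument in the style of Todorcevic~\cite{To89}. Lemma~\ref{lem:W} uses a splitting partition to distribute guesses, a device from the work of Raghavan and Shelah~\cite{RS17} and of Raghavan~\cite{Ra17} on the density zero ideal.

\section{The construction of the compact sets}\label{sec:compact}

This section proves Theorems~\ref{thm:compact} and~\ref{thm:closed}. We begin with some objects that will be used, here and in the next section, whenever $\bb=\aleph_1$.

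Fix a $\leq^*$-increasing unbounded sequence $\langle f_\alpha:\alpha<\omega_1\rangle$ of strictly increasing functions. Recursively choose infinite sets $E_\alpha\subset\omega$ containing $0$, decreasing modulo finite sets, such that $f_\alpha(a)<b$ whenever $a<b$ are in $E_\alpha$. Let $I^\alpha=\langle I^\alpha_n:n\in\omega\rangle$ be the partition of $\omega$ into the intervals $[a,b)$ with $a,b$ consecutive in $E_\alpha$. For $h\in\BS$, call $[a,b)$ \emph{$h$-long} if $h(a)<b$. The following hold.
\begin{enumerate}
\item[(1)] For each $h\in\BS$ and all sufficiently large $\alpha$, there are infinitely many $n$ with $h(n)<f_\alpha(n)$.
\item[(2)] If $\alpha<\beta$, then all but finitely many intervals of $I^\alpha$ are contained in intervals of $I^\beta$.
\item[(3)] For each $h\in\BS$ and all sufficiently large $\alpha$, infinitely many intervals of $I^\alpha$ are $h$-long.
\item[(4)] For each infinite partial function $p$ there is $\alpha$ such that $p(m)\leq f_\alpha(m)$ for infinitely many $m\in\dom(p)$.
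\end{enumerate}
Clauses (1) and (2) are immediate. For (3), we may assume that $h$ is increasing. Suppose that only finitely many intervals of $I^\alpha$ are $h$-long. If $a<b<b'$ are large consecutive members of $E_\alpha$ and $m\in[a,b)$, then
\[
f_\alpha(m)\leq f_\alpha(b)<b'\leq h(h(a))\leq h(h(m)).
\]
By (1), this happens for only countably many $\alpha$. For (4), apply (1) to $h(n)=p(\min(\dom(p)\setminus n))$.

We need a notion of splitting in which the partition may depend on a limit point of the set being split.

\begin{Def}\label{def:label}
A \emph{labeling} is a pair $(\varphi,c)$, where $\varphi:\omega\to2^\omega$ and $c:2^\omega\times\omega\to\omega$ is continuous. It \emph{splits} $X\in\cube$ if there is $z\in2^\omega$ such that for all $i,n\in\omega$ there is $x\in X\setminus n$ with
\[
\varphi(x)\restrict n=z\restrict n\quad\text{and}\quad c(z,x)=i.
\]
\end{Def}

\begin{Lemma}\label{lem:label}
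Assume either $\spr=\aleph_1$ or $\bb=\s=\aleph_1$. Then there are $\aleph_1$ labelings such that each $X\in\cube$ is split by one of them.
\end{Lemma}

\begin{proof}
If $\pi\in\BS$ splits $X$, then so does the labeling with $\varphi$ constant and $c(z,x)=\pi(x)$. This settles the first case.

Now assume $\bb=\s=\aleph_1$. Let $S_\alpha\in2^\omega$, for $\alpha<\omega_1$, be the characteristic functions of a splitting family. By a theorem of Todorcevic~\cite{To87}, there is $o:[\omega_1]^2\to\omega$ that takes every value on $[T]^2$ for each uncountable $T\subset\omega_1$. We use the following consequence, an instance of the onto principles of~\cite{IR}.
\begin{enumerate}
\item[$(\ast)$] For each uncountable $T\subset\omega_1$ there is $\eta$ such that the set $\{\alpha\in T:\alpha>\eta\wedge o(\eta,\alpha)=i\}$ is uncountable for every $i\in\omega$.
\end{enumerate}
If $(\ast)$ fails, then for each $\eta\in T$ there are $i_\eta\in\omega$ and $\epsilon_\eta<\omega_1$ such that $o(\eta,\alpha)\neq i_\eta$ for all $\alpha\in T$ above $\eta$ and $\epsilon_\eta$. Choose an uncountable $T'\subset T$ on which $i_\eta$ is constant and such that $\epsilon_\eta<\alpha$ whenever $\eta<\alpha$ are in $T'$. Then $o$ omits a value on $[T']^2$, a contradiction.

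For each countable limit ordinal $\delta>0$ fix a bijection $e_\delta:\omega\to\delta$. Given $\eta<\delta$ and $\rho<\omega_1$, define a labeling as follows. Put $\varphi(x)(j)=S_{e_\delta(j)}(x)$. For $x\in I^\rho_k$ and $z\in2^\omega$, let $\alpha$ be the least \emph{ordinal} in
\[
\{e_\delta(j):j\leq k\wedge\varphi(x)(j)\neq z(j)\}.
\]
Put $c(z,x)=o(\eta,\alpha)$ if $\alpha$ exists and exceeds $\eta$, and $c(z,x)=0$ otherwise. The map $c$ is continuous, and there are $\aleph_1$ such labelings.

Fix $X\in\cube$ and a nonprincipal ultrafilter containing $X$. Let $u(\alpha)$ be the limit of $S_\alpha$ along this ultrafilter. For a finite $F\subset\alpha$, put
\[
X(\alpha,F)=\{x\in X:S_\alpha(x)\neq u(\alpha)\wedge\forall\beta\in F\,[S_\beta(x)=u(\beta)]\}.
\]
Let $T$ be the set of $\alpha$ such that $X(\alpha,F)$ is infinite for every finite $F\subset\alpha$.

We claim that $T$ is uncountable. Suppose that $T\subset\gamma<\omega_1$. Choose an infinite $Y\subset X$ such that, for each $\alpha<\gamma$, we have $S_\alpha(x)=u(\alpha)$ for all but finitely many $x\in Y$. By induction, the same holds for each $\alpha\geq\gamma$, since $X(\alpha,F)$ is finite for some finite $F\subset\alpha$. So no member of the splitting family splits $Y$, a contradiction.

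Take $\eta$ as in $(\ast)$ and a limit ordinal $\delta>\eta$ in which all the sets mentioned in $(\ast)$ are cofinal. For $\alpha\in T\cap\delta$ and $k\in\omega$, put
\[
X_{\alpha,k}=X\bigl(\alpha,\alpha\cap\{e_\delta(j):j\leq k\}\bigr),\qquad h_\alpha(k)=\min(X_{\alpha,k}\setminus k).
\]
The sets $X_{\alpha,k}$ are infinite and decrease with $k$. By (3), choose $\rho$ such that $I^\rho$ has infinitely many $h_\alpha$-long intervals for each $\alpha\in T\cap\delta$. If $I^\rho_k=[a,b)$ is $h_\alpha$-long, then it meets $X_{\alpha,a}$. Since $k\leq a$, it meets $X_{\alpha,k}$.

We check that the labeling given by $\eta,\delta,\rho$ splits $X$, with witness $z=u\circ e_\delta$. Given $i$ and $n$, choose $\alpha\in T\cap\delta$ above $\eta,e_\delta(0),\dots,e_\delta(n-1)$ with $o(\eta,\alpha)=i$. Then choose $k\geq\max\{n,e_\delta^{-1}(\alpha)\}$ and $x\in I^\rho_k\cap X_{\alpha,k}$. We have $x\geq n$ and $\varphi(x)\restrict n=z\restrict n$. The ordinal in the definition of $c(z,x)$ is $\alpha$, so $c(z,x)=i$.
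\end{proof}

For the rest of this section, fix labelings as in Lemma~\ref{lem:label} and a nonempty $\mathscr F\subset\BS$ of size at most $\aleph_1$. Say that a partial function $p$ is \emph{bounded by} $g$ if $p(m)\leq g(m)$ for all $m\in\dom(p)$. Partial functions are regarded as points of the Cantor space $\mathcal P(\omega\times\omega)$. Assign to each $\delta<\omega_1$ one of the labelings and a member of $\mathscr F$, so that every such pair is assigned to a stationary set. We arrange that the labeling assigned to $0$ splits $\omega$. Also fix an injection $\#$ from the hereditarily finite sets into $\omega$.

We construct compact sets $K_\delta\subset\BS$ by recursion on $\delta<\omega_1$. Two standard facts will be used: every coanalytic set is the union of $\aleph_1$ Borel sets, and every nonempty Borel set is a continuous image of $\BS$ (see~\cite{Ke}). Once $K_\beta$ is defined, the set of infinite partial functions that are a.d.\ from all members of $K_\beta$ is coanalytic. Write it as $\bigcup_{\xi<\omega_1}B_{\beta,\xi}$, with each $B_{\beta,\xi}$ Borel.

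At stage $\delta$, let $(\varphi,c)$ and $g$ be the assigned objects. Let $Q_\delta$ be the Borel set of infinite partial functions $p$ that are bounded by $g$ and satisfy
\[
\forall\beta<\delta\ \exists\xi<\delta\ [p\in B_{\beta,\xi}].
\]
If $Q_\delta$ is empty, put $K_\delta=\emptyset$. Otherwise fix a continuous map $y\mapsto p_y$ from $\BS$ onto $Q_\delta$.

A \emph{run} is a sequence $r=\langle(x_j,v_j,t_j):j<n\rangle$ of triples of natural numbers, where $n\leq\omega$ and the $x_j$ are strictly increasing, for which there are $y\in\BS$ and $z\in2^\omega$ such that, for all $j<n$,
\begin{enumerate}
\item[(5)] $t_j=y(j)$ and $(x_j,v_j)\in p_y$;
\item[(6)] $\varphi(x_j)\restrict j=z\restrict j$ and $c(z,x_j)=\#(r\restrict j,t_j)$.
\end{enumerate}
The \emph{support} of $r$ is $\{x_j:j<n\}$. Write $r|m$ for the initial segment of $r$ consisting of the triples with $x_j<m$. Initial segments of runs are runs.

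List the sets $K_\beta$, $\beta<\delta$, as $\langle L_i:i\in\omega\rangle$, padding with empty sets if necessary. By compactness we may define
\[
H(m)=\max\bigl(\{g(m)\}\cup\{f(m):f\in L_0\cup\dots\cup L_m\}\bigr).
\]
For a run $r$, define $F_r\in\BS$ by
\[
F_r(m)=
\begin{cases}
v_j&\text{if }m=x_j,\\
H(m)+1+\#(r|m)&\text{if $m$ is not in the support of $r$.}
\end{cases}
\]
Let $K_\delta$ be the set of all $F_r$, for finite and infinite runs $r$. The next three lemmas verify that this works.

\begin{Lemma}\label{lem:compact}
$K_\delta$ is compact.
\end{Lemma}

\begin{proof}
First, an infinite sequence whose finite initial segments are runs is itself a run. Indeed, the witnesses for (5) converge to $y=\langle t_j:j\in\omega\rangle$, so (5) holds for $y$ by continuity. The conditions (6) are closed conditions on $z$, and any finitely many of them can be satisfied, so some $z\in2^\omega$ satisfies them all.

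Second, for each $m$, only finitely many runs have support contained in $m$. For suppose that $(x_j,v_j,t_j)$ is the last triple of such a run $r$. Then $x_j<m$ and $v_j\leq g(x_j)$, and $\#(r\restrict j,t_j)$ lies in the image of $2^\omega\times m$ under $c$, which is finite.

Hence any sequence of runs has a subsequence $\langle r^k:k\in\omega\rangle$ such that $r^k|m$ is eventually constant for each $m$. The union $r$ of these eventual values is a run, and $r|m$ is the eventual value of $r^k|m$. Since $F_r(m)$ depends only on $r|(m+1)$, the functions $F_{r^k}$ converge to $F_r$.
\end{proof}

\begin{Lemma}\label{lem:ad}
If $r\neq r'$ are runs, then $F_r$ and $F_{r'}$ are a.d. Each $F_r$ is a.d.\ from every member of $\bigcup_{\beta<\delta}K_\beta$.
\end{Lemma}

\begin{proof}
Suppose that the supports of runs $r$ and $r'$ have infinite intersection. Let $z$ and $z'$ witness (6) for them. Then $x_j=x'_{j'}$ for pairs $j,j'$ with both entries arbitrarily large. The first half of (6) gives $z=z'$. The second half then gives $r\restrict j=r'\restrict j'$ for all these pairs, so $r=r'$.

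Thus distinct runs $r,r'$ have a.d.\ supports. Also $r|m\neq r'|m$ for all large $m$, and so $F_r(m)\neq F_{r'}(m)$ for all large $m$ outside both supports. If $m$ is in exactly one support, then one of the two values is at most $g(m)$ and the other is larger. This proves the first assertion.

Let $f\in L_i$, and let $y$ witness (5) for $r$. If $m\geq i$ and $F_r(m)=f(m)$, then $m$ is in the support of $r$, so $(m,f(m))\in p_y$. But $p_y\cap f$ is finite, because $p_y\in Q_\delta$.
\end{proof}

\begin{Lemma}\label{lem:max}
If $p\in Q_\delta$ and the labeling assigned to $\delta$ splits $\dom(p)$, then infinitely many members of $K_\delta$ have infinite intersection with $p$. Consequently, each infinite partial function bounded by a member of $\mathscr F$ has infinite intersection with a member of $\bigcup_{\delta<\omega_1}K_\delta$.
\end{Lemma}

\begin{proof}
Write $p=p_y$, and let $z$ witness that the labeling splits $\dom(p)$. Build an infinite run recursively. Put $t_j=y(j)$, use Definition~\ref{def:label} to choose $x_j\in\dom(p)$ that is above the earlier points and satisfies (6), and put $v_j=p(x_j)$. Then $F_r\cap p$ is infinite. There are infinitely many choices for $x_0$, and they give distinct functions by Lemma~\ref{lem:ad}.

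For the second assertion, suppose that $p$ is bounded by $g\in\mathscr F$ and is a.d.\ from every member of every $K_\beta$. For each $\beta$ choose $\xi_\beta$ with $p\in B_{\beta,\xi_\beta}$. The ordinals closed under $\beta\mapsto\xi_\beta$ form a club. This club contains some $\delta$ that is assigned $g$ and a labeling splitting $\dom(p)$. Then $p\in Q_\delta$, contrary to the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Take $\mathscr F=\{f_\alpha:\alpha<\omega_1\}$. By (4), each infinite partial function has an infinite restriction bounded by a member of $\mathscr F$. So Lemmas~\ref{lem:compact}--\ref{lem:max} show that $\bigcup_{\delta<\omega_1}K_\delta$ is as required. The graphs of the members of $K_\delta$ form a compact subset of $[\omega\times\omega]^\omega$, so adding the columns gives $\ac=\aleph_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
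Let $\mathscr F$ contain only the zero function. The set
\[
\{f^{-1}\{0\}:f\in K_\delta\}\cap\cube
\]
is closed in $\cube$, since it is the trace on $\cube$ of a continuous image of $K_\delta$. By Lemma~\ref{lem:ad}, the union of these sets is an a.d.\ family. It is infinite, by the first part of Lemma~\ref{lem:max} with $\delta=0$ and $p=\omega\times\{0\}$. It is maximal, by the second part applied to $X\times\{0\}$ for each $X\in\cube$.
\end{proof}

\section{The construction of a family of size $\aleph_1$}\label{sec:small}

Throughout this section $\bb=\spr=\aleph_1$, and $f_\alpha$ and $I^\alpha$ are as in (1)--(4). We first define colorings $c_\tau\in\BS$ for $\tau<\omega_1$.

Take $\aleph_1$ functions from $\omega$ to $[\omega]^{<\omega}$ such that each infinite set is split by one of them. List them as $\langle\psi_\tau:\tau<\omega_1\rangle$ so that each occurs at a stationary set of indices. Fix $v\in\BS$ taking each value infinitely often, and put
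\[
c_\tau(x)=v\bigl(|\{n:I^\tau_n\cap\psi_\tau(x)\neq\emptyset\}|\bigr).
\]

\begin{Def}\label{def:rich}
Let $Y\subset\omega$ and $\tau<\omega_1$.
\begin{itemize}
\item $Y$ is \emph{$\tau$-rich} if for each $k$ there are infinitely many $n$ such that $c_\tau$ takes every value below $k$ on $Y\cap I^\tau_n$.
\item $Y$ is \emph{$\tau$-thin} if for each $k$, for all but finitely many $n$, $c_\tau$ takes at most one value below $k$ on $Y\cap I^\tau_n$.
\end{itemize}
\end{Def}

Supersets of $\tau$-rich sets are $\tau$-rich, and subsets of $\tau$-thin sets are $\tau$-thin. Neither notion is affected by finite changes.

Richness need not pass to any piece of a finite partition, so we use an auxiliary notion that does. For finite $s,t\subset\omega$, write $s\sqsubseteq t$ if $s$ is an initial segment of $t$. Given $\psi:\omega\to[\omega]^{<\omega}$, let $D_\psi(Y)$ be the set of $t$ such that $Y\cap\psi^{-1}\{t\}$ is infinite. Call $Y$ \emph{$\psi$-large} if there is $s$ such that every $t\sqsupseteq s$ has an extension $t'\sqsupseteq t$ in $D_\psi(Y)$.

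If $Y_0\cup Y_1$ is $\psi$-large, then so is $Y_0$ or $Y_1$. To see this, let $s$ be a witness for the union and suppose that $Y_0$ is not $\psi$-large. Some $s'\sqsupseteq s$ has no extension in $D_\psi(Y_0)$. Since $D_\psi(Y_0\cup Y_1)=D_\psi(Y_0)\cup D_\psi(Y_1)$, this $s'$ is a witness for $Y_1$.

\begin{Lemma}\label{lem:osc}
If $Y$ is $\psi$-large, then there is $\gamma<\omega_1$ such that $Y$ is $\tau$-rich for every $\tau\geq\gamma$ with $\psi_\tau=\psi$.
\end{Lemma}

\begin{proof}
Let $s$ witness that $Y$ is $\psi$-large, and put $D=D_\psi(Y)$. Choose $h\in\BS$ such that the following hold for each $a\in\omega$ and each of the finitely many $t\subset a$.
\begin{enumerate}
\item[(7)] If $s\sqsubseteq t$, then there is $t'\in D$ with $t\cup\{a\}\sqsubseteq t'$ and $\max(t')\leq h(a)$.
\item[(8)] If $t\in D$, then $Y\cap\psi^{-1}\{t\}$ meets $[a,h(a)]$.
\end{enumerate}
By (3), it is enough to consider $\tau$ such that $\psi_\tau=\psi$ and $I^\tau$ has infinitely many $h$-long intervals.

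Start with any $t_0\in D$ such that $s\sqsubseteq t_0$. Given $t_m$, choose an $h$-long interval $[a,b)$ of $I^\tau$ with $t_m\subset a$. By (7), there is $t_{m+1}\in D$ with $t_m\cup\{a\}\sqsubseteq t_{m+1}\subset b$. Then $t_{m+1}$ meets exactly one more interval of $I^\tau$ than $t_m$ does. So every sufficiently large integer is the number of intervals met by some $t_m$. It follows that for each $i$ there is $m_i$ such that $c_\tau$ has the constant value $i$ on $\psi^{-1}\{t_{m_i}\}$.

Given $k$, clause (8) shows that each $h$-long interval lying above $t_{m_0},\dots,t_{m_{k-1}}$ meets $Y\cap\psi^{-1}\{t_{m_i}\}$ for all $i<k$. Hence $Y$ is $\tau$-rich.
\end{proof}

Let $\mathbb B_\tau$ be the countable algebra of subsets of $\omega$ generated by the sets $c_\beta^{-1}\{i\}$, for $\beta<\tau$ and $i\in\omega$.

\begin{Lemma}\label{lem:reflect}
For each $X\in\cube$ there is an infinite $\tau<\omega_1$ such that every finite partition of $\omega$ into members of $\mathbb B_\tau$ has a piece $C$ for which $X\cap C$ is $\tau$-rich.
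\end{Lemma}

\begin{proof}
Choose a function $\psi$ in our list that splits $X$. Then $X$ is $\psi$-large. Whenever $X\cap C$ is $\psi$-large, let $\gamma(C)$ be the ordinal that Lemma~\ref{lem:osc} gives for $X\cap C$. The algebras $\mathbb B_\tau$ are countable and increase continuously. So for club many $\tau$ we have $\gamma(C)<\tau$ for all such $C\in\mathbb B_\tau$. Choose an infinite $\tau$ in this club with $\psi_\tau=\psi$. Any finite partition as in the statement has a piece $C$ with $X\cap C$ $\psi$-large, and then $X\cap C$ is $\tau$-rich.
\end{proof}

\begin{Lemma}\label{lem:W}
There is a collection of $\aleph_1$ pairs $(\tau,W)$, with $\tau<\omega_1$ and $W\subset\omega$, such that
\begin{enumerate}
\item[(9)] for each pair $(\tau,W)$, the set $W$ is $\beta$-thin for every $\beta<\tau$;
\item[(10)] for each $X\in\cube$ there is a pair $(\tau,W)$ such that $X\cap W$ is $\tau$-rich.
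\end{enumerate}
\end{Lemma}

\begin{proof}
For each infinite $\tau<\omega_1$, do the following. Enumerate $\tau$ as $\langle\beta_j:j\in\omega\rangle$. Let $P_r$ be the finite partition of $\omega$ into the nonempty fibers of the map
\[
x\mapsto\langle\min\{c_{\beta_j}(x),r\}:j<r\rangle.
\]
Its pieces belong to $\mathbb B_\tau$, and $P_{r+1}$ refines $P_r$. Fix $\aleph_1$ functions from $\omega$ to the countably infinite set $\{(r,C):r\in\omega\wedge C\in P_r\}$ such that each infinite set is split by one of them. For each such function $\pi$ and each $\rho<\omega_1$, put the pair $(\tau,W)$ into the collection, where
\[
W=\bigcup\{C\cap I^\tau_n:\pi(n)=(r,C)\wedge n\leq f_\rho(r)\}.
\]

To check (9), fix $\beta=\beta_j$ and $k$. For all large $n$, the set $W\cap I^\tau_n$ is contained in a single piece of some $P_r$ with $r>\max\{j,k\}$. On such a piece $c_\beta$ takes at most one value below $k$. By (2), all but finitely many intervals of $I^\beta$ are contained in intervals $I^\tau_n$ with $n$ this large. So $W$ is $\beta$-thin.

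To check (10), take $\tau$ as in Lemma~\ref{lem:reflect}. By K\"onig's lemma, there are $C_0\supset C_1\supset\cdots$ such that $C_r\in P_r$ and $X\cap C_r$ is $\tau$-rich. Let $Z_r$ be the set of $n$ such that $c_\tau$ takes every value below $r$ on $X\cap C_r\cap I^\tau_n$. These sets are infinite and decreasing. Choose $\pi$ splitting an infinite pseudo-intersection of them. For each $r$, we can then pick $h(r)\in Z_r\setminus r$ with $\pi(h(r))=(r,C_r)$.

By (1), there is $\rho$ such that $h(r)\leq f_\rho(r)$ for infinitely many $r$. Let $W$ be the set given by $\tau$, $\pi$ and $\rho$. For each such $r$, and $n=h(r)$, we have $W\cap I^\tau_n=C_r\cap I^\tau_n$. So $c_\tau$ takes every value below $r$ on $X\cap W\cap I^\tau_n$. Hence $X\cap W$ is $\tau$-rich.
\end{proof}

Now identify $\omega$ with $\omega\times\omega$ by a fixed bijection. Let $\mathscr G$ be a family of $\aleph_1$ subsets of $\omega\times\omega$ such that
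\begin{enumerate}
\item[(11)] each member of $\mathscr G$ meets every column in a finite set, and each infinite partial function has infinite intersection with some member of $\mathscr G$.
\end{enumerate}
List all pairs $(\tau,W\cap G)$, where $(\tau,W)$ comes from Lemma~\ref{lem:W} and $G\in\mathscr G$, as $\langle(\tau_\xi,W_\xi):\xi<\omega_1\rangle$. Each $W_\xi$ is $\beta$-thin for all $\beta<\tau_\xi$. By (10) and (11), for each infinite partial function $X$ there is $\xi$ such that $X\cap W_\xi$ is $\tau_\xi$-rich. Fix a map $\delta\mapsto\xi(\delta)$ on $\omega_1$, with $\xi(\delta)\leq\delta$, that takes each value uncountably often.

We construct sets $A_\delta\subset\omega\times\omega$, for $\delta<\omega_1$, satisfying the following.
\begin{enumerate}
\item[(12)] $A_\delta$ meets every column in a nonempty finite set. If $\mathscr G\subset\BS$, then $A_\delta\in\BS$.
\item[(13)] $A_\delta$ is a.d.\ from $A_\eta$ for all $\eta<\delta$.
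\item[(14)] $A_\delta\cap W_\zeta$ is $\tau_\zeta$-thin for all $\zeta\leq\delta$.
\end{enumerate}

At stage $\delta$, first list the sets $A_\eta$, $\eta<\delta$, as $\langle B^\delta_i:i\in\omega\rangle$. Here and below, lists are padded with empty sets if necessary. Put $\xi=\xi(\delta)$ and $\tau=\tau_\xi$. Let $\langle N_i:i\in\omega\rangle$ list the family
\[
\{A_\eta\cap W_\xi:\xi\leq\eta<\delta\}\cup\{W_\zeta:\zeta\leq\delta\wedge\tau_\zeta>\tau\}.
\]
Each $N_i$ is $\tau$-thin, by (14) at the earlier stages and by (9).

For $n\in\omega$, let $k(n)$ be the largest $k$ such that
\begin{enumerate}
\item[(15)] $k\leq\min\{l:n\leq f_\delta(l)\}$;
\item[(16)] for each $i<k$, the coloring $c_\tau$ takes at most one value below $k+1$ on $N_i\cap I^\tau_n$.
\end{enumerate}
The value $k=0$ always qualifies, and each fixed $k$ qualifies for all large $n$. So $k(n)$ is defined and tends to infinity. By (16), there is $q(n)\leq k(n)$ that is not a value of $c_\tau$ on $N_i\cap I^\tau_n$ for any $i<k(n)$. Define
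\[
A'_\delta=\bigcup_{n\in\omega}\Bigl(\bigl(W_\xi\cap I^\tau_n\cap c_\tau^{-1}\{q(n)\}\bigr)\setminus\bigcup_{i<k(n)}B^\xi_i\Bigr).
\]
Note that this uses the list $\langle B^\xi_i:i\in\omega\rangle$ fixed at stage $\xi$.

Finally, list $\{A_\eta:\eta<\delta\}\cup\{W_\zeta:\zeta\leq\delta\}$ in a sequence of type $\omega$. All these sets meet each column in a finite set. For each $m$ such that $A'_\delta$ misses the $m$th column, choose a point of that column outside the first $m$ sets of the sequence. Let $A_\delta$ consist of $A'_\delta$ and the chosen points.

\begin{Lemma}\label{lem:inv}
$A_\delta$ satisfies \textup{(12)--(14)}.
\end{Lemma}

\begin{proof}
Clause (12) holds because $A'_\delta\subset W_\xi$ and $W_\xi$ is contained in a member of $\mathscr G$. The set $A_\delta\setminus A'_\delta$ is a.d.\ from $A_\eta$ for $\eta<\delta$ and from $W_\zeta$ for $\zeta\leq\delta$. So it suffices to check (13) and (14) for $A'_\delta$.

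Since $k(n)$ tends to infinity, $A'_\delta$ is a.d.\ from every $B^\xi_i$ and every $N_i$. The first fact gives (13) for $\eta<\xi$. The second, together with $A'_\delta\subset W_\xi$, gives (13) for $\xi\leq\eta<\delta$.

For (14), fix $\zeta\leq\delta$. If $\tau_\zeta>\tau$, then $W_\zeta$ is some $N_i$, so $A'_\delta\cap W_\zeta$ is finite. If $\tau_\zeta=\tau$, then $A'_\delta$ is $\tau_\zeta$-thin, since $c_\tau$ is constant on each $A'_\delta\cap I^\tau_n$. If $\tau_\zeta<\tau$, then $W_\xi$ is $\tau_\zeta$-thin, and so is its subset $A'_\delta$.
\end{proof}

\begin{Lemma}\label{lem:mad}
Each infinite partial function has infinite intersection with some $A_\delta$.
\end{Lemma}

\begin{proof}
Suppose that an infinite partial function $X$ is a.d.\ from every $A_\delta$. Choose $\xi$ such that $X\cap W_\xi$ is $\tau$-rich, where $\tau=\tau_\xi$. Let $Z_k$ be the set of $n$ such that $c_\tau$ takes every value below $k+1$ on
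\[
(X\cap W_\xi\cap I^\tau_n)\setminus\bigcup_{i<k}B^\xi_i.
\]
The sets $Z_k$ decrease. They are infinite, because each $X\cap B^\xi_i$ is finite. Put $h(k)=\min(Z_k\setminus k)$. This function depends only on $X$ and $\xi$, so by (1) there is $\delta$ such that $\xi(\delta)=\xi$ and $h(k)\leq f_\delta(k)$ for infinitely many $k$.

Take such a $k$ and put $n=h(k)$. At stage $\delta$ we have $k(n)\leq k$, by (15). Hence $n\in Z_k\subset Z_{k(n)}$. Since $q(n)\leq k(n)$, it follows that $X$ meets $A'_\delta\cap I^\tau_n$. This happens for infinitely many $n$, so $X\cap A_\delta$ is infinite, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
Let $\mathscr G$ consist of the sets $\{(m,l):l\leq f_\alpha(m)\}$, for $\alpha<\omega_1$. Then (11) holds by (4). The sets $A_\delta$ together with the columns form an a.d.\ family of size $\aleph_1$. Any infinite subset of $\omega\times\omega$ either has infinite intersection with a column or contains an infinite partial function. So this family is MAD, by Lemma~\ref{lem:mad}. The three special cases follow from the inequalities in Section~\ref{sec:intro}.
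\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vd}]
Assume $\nonM=\aleph_1$. Then $\bb=\spr=\aleph_1$. Let $\mathscr G\subset\BS$ be a nonmeager set of size $\aleph_1$. The functions that have infinite intersection with a given infinite partial function form a comeager set, so (11) holds. By Lemmas~\ref{lem:inv} and~\ref{lem:mad}, $\{A_\delta:\delta<\omega_1\}$ is a Van Douwen MAD family.

The converse is known. By \cite[Theorem 2.4.7]{BJ}, $\nonM$ is the least size of a subset of $\BS$ such that every member of $\BS$ agrees infinitely often with one of its elements. Every Van Douwen MAD family is such a subset.
\end{proof}

\section{Remarks and Questions}\label{sec:quest}

Neither assumption in Theorem~\ref{thm:compact} can be omitted from its first assertion. If $\bb>\aleph_1$, then some function is eventually strictly above every member of any $\aleph_1$ given compact sets, so their union is not a Van Douwen MAD family. On the other hand, $\bb=\aleph_1<\ac$ is consistent~\cite{BR}. The latter model also shows that the assumption on $\spr$ in Theorem~\ref{thm:a} cannot be omitted, while $\bb=\aleph_1$ is necessary there because $\bb\leq\mad$. Theorem~\ref{thm:a} does not extend to an inequality $\mad\leq\max\{\bb,\spr\}$, since $\dd=\aleph_2<\mad$ is consistent~\cite{Sh}.

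The hypotheses of Theorems~\ref{thm:compact} and~\ref{thm:a} are strictly weaker than $\dd=\aleph_1$, and even than $\min\{\dd,\nonM\}=\aleph_1$. If one adds $\aleph_2$ Cohen reals to a model of CH, and then $\aleph_2$ random reals with the measure algebra, then $\bb=\nonN=\aleph_1$ and $\dd=\nonM=\aleph_2$ in the resulting model.

The strongest natural forms of our theorems would use $\s$ throughout. We have not been able to prove or refute them.

\begin{Question}[Brendle and Raghavan~\cite{BR}]\label{q:a}
Does $\bb=\s=\aleph_1$ imply $\mad=\aleph_1$?
\end{Question}

\begin{Question}[Brendle and Khomskii~\cite{BK}]\label{q:closed}
Does $\s=\aleph_1$ imply $\ac=\aleph_1$?
\end{Question}

By Theorem~\ref{thm:a}, a counterexample to Question~\ref{q:a} must satisfy $\s=\aleph_1<\spr$. By Theorems~\ref{thm:compact} and~\ref{thm:closed}, a counterexample to Question~\ref{q:closed} must satisfy $\s=\aleph_1<\min\{\bb,\spr\}$. We know of no model in which $\s<\spr$; see~\cite{Ra17} for a sufficient condition for equality. A positive answer to the following question would therefore settle both.

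\begin{Question}
Does $\s=\aleph_1$ imply $\spr=\aleph_1$?
\end{Question}

\end{document}
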